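# Rationality of Deitmar's p-adic zeta function by counting paths in finite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deitmar attached a Selberg-type zeta function to a cocompact lattice and a maximal parabolic subgroup of a semisimple $p$-adic group. He proved with the trace formula that it is rational. We give a short elementary proof, which shows that the function is an alternating product of determinants attached to finite directed graphs. The same graphs give a corrected form of his cohomological description of the divisor, the $p$-adic Patterson conjecture.

## 1. Results

### 1.1 Setting

Let $F$ be a nonarchimedean local field of any characteristic, with uniformizer $\varpi$ and residue field of size $q$. Let $G$ be the group of $F$-points of a connected semisimple group. Let $P=LN$ be a maximal proper parabolic subgroup, and let $A\cong F^\times$ be the split centre of $L$. Write
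$$\delta(h)=|\det(\operatorname{Ad}h\mid \operatorname{Lie}N)|=q^{2\rho\,\ell(h)}\qquad(h\in L),$$
where $\rho>0$ and $\ell:L\to\mathbb Z$ is surjective. Choose the isomorphism $A\cong F^\times$ so that the element $a$ corresponding to $\varpi$ has $\ell(a)>0$.

Let $Y$ be the barycentric subdivision of the Bruhat–Tits building of the adjoint group of $L$. The proof of rationality uses only the following structure theory ([CGP, §2.1], [T]).

**(F1)** $G$ is a closed subgroup of a special linear group over $F$ in which $A$ is diagonal. The centralizer of $a$ is $L$. As $j\to+\infty$, the sequence $a^{-j}ga^j$ is bounded if and only if $g\in P$, and it tends to $1$ if $g\in N$.

**(F2)** $L$ acts on $Y$ with finitely many orbits of simplices, and $A$ acts trivially. The stabilizer of a simplex fixes it pointwise and meets $\ker\ell$ in a compact open subgroup of $L$. If $\langle h\rangle$ has a bounded orbit, the fixed subcomplex $Y^h$ is nonempty and contractible.

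Let $\Gamma\subset G$ be discrete and cocompact, and write $\Gamma_\gamma$ for the centralizer of $\gamma$ in $\Gamma$. We assume:

**(N)** $\Gamma$ is torsion-free, and $\Gamma_{\gamma^n}=\Gamma_\gamma$ for all $\gamma\in\Gamma$ and $n\ge1$.

Deitmar assumes that $\Gamma$ is neat, and uses this in the form that the Zariski closure of each $\langle\gamma\rangle$ is a torus [D1, §3]. A torus is connected, so it is also the closure of $\langle\gamma^n\rangle$. This gives (N).

Put
$$L^+=\{h\in L:\ \ell(h)>0,\ Y^h\neq\emptyset\}.$$
Let $\mathcal E$ be the set of conjugacy classes $[\gamma]$ of $\Gamma$ such that $\gamma$ is $G$-conjugate to some $h_\gamma\in L^+$. By Lemma 1 below, $h_\gamma$ is unique up to $L$-conjugacy. Put $\ell(\gamma)=\ell(h_\gamma)$. Call $\gamma$ *primitive* if it is not a proper power in $\Gamma$.

For finite-dimensional cohomology $H^*$, let $\chi$ be the Euler characteristic, and let $\chi_1=\sum_p(-1)^{p+1}p\dim H^p$. Coefficients are $\mathbb Q$ unless specified. If $\dim H^p=\beta_p+\beta_{p-1}$ for a finitely supported sequence $\beta$, then
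$$\chi=0,\qquad \chi_1=\sum_p(-1)^p\beta_p.\tag{1}$$

Let $\omega$ be a finite-dimensional complex representation of $\Gamma$. Let $\tau$ be a continuous finite-dimensional complex representation of $L$. Its kernel is open, and we extend it to $P$ trivially on $N$. Define
$$Z(T)=\prod_{[\gamma]\in\mathcal E\ \text{primitive}}\det\bigl(1-T^{\ell(\gamma)}\,\omega(\gamma)\otimes\tau(h_\gamma)\bigr)^{\chi_1(\Gamma_\gamma)}.$$

In [D1] one has $L=MA$, where $M$ is reductive with compact centre, and $\tau=\eta\otimes\sigma$, where $\eta$ is a unitary character of $A$ and $\sigma$ is a representation of $M$. Then $\ell(a)=1$ and $L^+=A^+M_{\mathrm{ell}}$, so $Z$ is exactly Deitmar's function $Z_{P,\sigma,\eta,\omega}$.

### 1.2 Statements

Let $\Sigma$ be a set of representatives for the $L$-orbits of simplices of $Y$.

**Theorem A.** *For each $c\in\Sigma$ there are an integer $d_c\ge1$ and a matrix-weighted adjacency matrix $B_c$ of a finite directed graph with the following property. For small $|T|$, the product $Z(T)$ converges absolutely and*
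$$Z(T)=\prod_{c\in\Sigma}\det\bigl(1-T^{d_c}B_c\bigr)^{(-1)^{\dim c}}.$$
*In particular, $Z$ is a rational function.*

To describe the divisor, let $h\in L$ act on $R=\mathbb C[z^{\pm1}]$ by multiplication by $z^{\ell(h)}$. Write $i_P^G$ for normalized induction, and put
$$R_{s,k}=R/(z-q^s)^k,\qquad \pi_{s,k}=i_P^G(\tau\otimes R_{s,k}^*).$$
Thus $\pi_{s,1}=i_P^G(q^{-s\ell}\tau)$, and $\pi_{s,2}$ is an extension of $\pi_{s,1}$ by itself. Deitmar's maximal completion is $\pi^{\max}=\operatorname{Hom}_G(\tilde\pi,C(G))$. Evaluation at $1$ identifies it with the full linear dual of the contragredient $\tilde\pi$.

**Theorem B.** *The cohomology $H^*(\Gamma,\pi_{s_0,k}^{\max}\otimes\omega)$ is always finite-dimensional, with $\chi=0$. For all large $k$,*
$$\operatorname{ord}_{s=s_0}Z(q^{-s-\rho})=\chi_1\bigl(\Gamma,\pi_{s_0,k}^{\max}\otimes\omega\bigr).$$
*Suppose, as in [D1], that $\omega$ is unitary and $A$ acts in $\tau$ by a unitary character. Then one may take $k=1$ if $\operatorname{Re}s_0\ne0$, and $k=2$ in all cases.*

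Theorem B differs from the statement printed in [D1, §5] in a sign and in the exceptional set. Section 4 shows that both changes are necessary.

### 1.3 Previous work and what is new

Rationality in rank one is due to Ihara [I] and Hashimoto [H]. The general case is the main theorem of Deitmar [D1, §4]. His proof uses:

- a trace formula for test functions without compact support;
- Kottwitz's theorems on Euler–Poincaré functions, and a computation of covolumes;
- the Weyl integration formula;
- Harish-Chandra's theorem on characters and Casselman's theorem on characters of Jacquet modules.

The later Lefschetz formula [D2] and the several-variable rationality theorem of Deitmar and Kang [DK] rest on the same tools. I know of no other proof in this generality.

Determinant formulas are known for related zeta functions of $\mathrm{PGL}_3$ (Kang and Li [KL]) and of $\mathrm{PGL}_n$ (Kang and Yu [KY]). Deitmar, Kang and McCallum [DKM] give a geometric treatment of several-variable zeta functions of buildings. Hilgert, Kahl and Weich [HKW] study transfer operators on spaces of sectors. The real Patterson conjecture is a theorem of Bunke and Olbrich [BO].

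The new contribution is the determinant formula of Theorem A for arbitrary $G$, $P$ and $\tau$, and its proof in Section 2. That proof uses none of the tools listed above and no infinite-dimensional representation theory. It needs neither the decomposition $L=MA$ nor unitarity. Theorem B then follows from a finite chain complex, without Deitmar's duality theorem or his hypothesis on the Weyl group of $A$. Only its last sentence needs a deep input, the Bernstein centre.

Several ideas are borrowed. Minimizing an index is Willis's idea [W], and its relation to transitivity on paths is due to Möller [Mö]. Mozes [Mo] coded translations on $p$-adic quotients by subshifts. Counting closed paths by traces is classical [BL]. The alternating sum over simplices also underlies Kottwitz's function [K]. Lemma 5 adapts the usual proof of Jacquet's lemma, and Lemma 6 imitates the use of the Casimir operator for real groups.

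## 2. Proof of Theorem A

We attach a finite graph to each $c\in\Sigma$. Its closed paths in the class $[\gamma]$ correspond to cells of a complex built from $Y^\gamma$. The alternating sum over $c$ then produces the exponent $\chi_1(\Gamma_\gamma)$.

### 2.1 Elements of $L^+$ behave like $a$

**Lemma 1.** *Let $h\in L^+$ and $g\in G$.*

(a) *If $h^{-n}gh^n$ is bounded for $n\ge0$, then $g\in P$. If it is bounded for $n\in\mathbb Z$, then $g\in L$. If $g\in N$, it tends to $1$ as $n\to+\infty$.*

(b) *If $g^{-1}hg\in L^+$, then $g\in L$.*

*Proof.* Write $h^n=a^{j_n}y_n$ with $j_n=\lfloor n\ell(h)/\ell(a)\rfloor$. The $y_n$ fix a common point of $Y$, and $\ell(y_n)$ is bounded. By (F2) they lie in a compact subset of $L$.

Conjugation by $a^j$ multiplies each matrix entry by $\varpi^{wj}$, with an integer $w$ depending on the entry. So boundedness can be tested along $j_n$, and boundedness in both directions means that $g$ commutes with $a$. Now (a) follows from (F1).

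For (b), put $h'=g^{-1}hg$. The spectral radius of $h$ is $\|a\|^{\ell(h)/\ell(a)}$, where $\|a\|>1$ is the largest absolute value of an entry of $a$. The same holds for $h'$, so $\ell(h')=\ell(h)$. Thus $h'^n=a^{j_n}y_n'$ with $y'_n$ bounded. Then $a^{-j_n}ga^{j_n}=y_ng(y_n')^{-1}$ is bounded for $n\in\mathbb Z$, and $g\in L$. ∎

### 2.2 The graph of a simplex

Fix $c\in\Sigma$ with stabilizer $L_c$. Put $K=L_c\cap\ker\ell$, write $\ell(L_c)=d\mathbb Z$ with $d=d_c>0$, and choose $t\in L_c$ with $\ell(t)=d$. Then $L_c=K\rtimes\langle t\rangle$ and $L_c\cap L^+=\bigcup_{n\ge1}t^nK$.

**Lemma 2.** *There is a compact open subgroup $U$ of $G$ with $K\subset U\cap P\subset KN$ and the following properties.*

(a) *$\tau|_{U\cap P}$ extends to a continuous representation $\tau$ of $U$ such that*
$$\tau(tut^{-1})=\tau(t)\tau(u)\tau(t)^{-1}\quad\text{whenever }u,\ tut^{-1}\in U.$$

(b) *Let $X$ be the directed graph with vertex set $G/U$ and edges $(xU,xtU)$, $x\in G$. Then $xK\mapsto(xt^iU)_{i\in\mathbb Z}$ is a bijection from $G/K$ to the set of bi-infinite directed paths in $X$.*

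*Proof.* Choose a compact open subgroup $J$ of $G$ with $J\cap P\subset KN\cap\ker\tau$. Let $V$ be the intersection of the finitely many $K$-conjugates of $J\cap t^{-1}Jt$. Then $KV$ is a compact open subgroup, $KV\cap P\subset KN$, and $\tau(kv)=\tau(k)$ defines an extension of $\tau|_{KV\cap P}$. If $t(kv)t^{-1}=k'v'$, then
$$k'^{-1}tkt^{-1}=v'(tvt^{-1})^{-1}\in J\cap L\subset\ker\tau .$$
So (a) holds for $KV$, and hence for every open subgroup $U$ between $K$ and $KV$.

Among these subgroups, choose $U$ so that the out-degree $D=[U:U\cap tUt^{-1}]$ of $X$ is **minimal**. The stabilizer of the path $(t^{-n}U,\dots,t^{-1}U,U)$ is $U_n=\bigcap_{i=0}^nt^{-i}Ut^i$. It also lies between $K$ and $KV$, so
$$[U_n:U_n\cap tUt^{-1}]=[U_n:U_n\cap tU_nt^{-1}]\ge D.$$
The left side is the size of the $U_n$-orbit of the vertex $tU$. Hence $U_n$ is transitive on the $D$ ways of prolonging the path. By induction, $G$ is transitive on directed paths of each finite length.

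Given a bi-infinite path $(v_i)$, the sets $\{x: xt^iU=v_i\text{ for }|i|\le n\}$ are therefore nonempty. They are compact and nested, so they have a common point. Finally, the stabilizer $\bigcap_{i\in\mathbb Z}t^iUt^{-i}$ of the path $(t^iU)$ contains $K$, and lies in $U\cap L=K$ by Lemma 1(a). ∎

### 2.3 Counting closed paths

Since $\Gamma$ is discrete, torsion-free and cocompact, it acts freely on $X$ with finite quotient. Let $W$ be the space of $\omega\otimes\tau$. Let $\mathcal V$ be the space of locally constant functions $f:G\to W$ with $f(\gamma x)=\omega(\gamma)f(x)$. Each of the groups $P$ and $U$ acts on $\mathcal V$ by $(yf)(x)=\tau(y)f(xy)$. The space $\mathcal V^U$ has one copy of $W$ for each vertex of $\Gamma\backslash X$.

For $f\in\mathcal V^U$, Lemma 2(a) shows that $tf$ is fixed by $U\cap tUt^{-1}$. So we can define an endomorphism $B=B_c$ of $\mathcal V^U$ by
$$Bf=\sum_{u\in U/(U\cap tUt^{-1})}u(tf).$$
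The value $(Bf)(x)$ has one term for each edge leaving $xU$, and the edge $(xU,xtU)$ contributes $\tau(t)f(xt)$. Thus $B$ is the adjacency matrix of $\Gamma\backslash X$, with a linear map attached to each edge.

For $[\gamma]\in\mathcal E$ put $\theta(\gamma)=\operatorname{tr}\omega(\gamma)\operatorname{tr}\tau(h_\gamma)$ and
$$r_c(\gamma)=\#\ \Gamma_\gamma\backslash\{xK\in G/K:\ x^{-1}\gamma x\in L_c\cap L^+\}.$$

**Lemma 3.** *For $n\ge 1$, the graph $\Gamma\backslash X$ has $\sum_{\ell(\gamma)=nd}r_c(\gamma)$ based closed paths of length $n$, and*
$$\operatorname{tr}B^n=\sum_{[\gamma]\in\mathcal E,\ \ell(\gamma)=nd}r_c(\gamma)\,\theta(\gamma).$$

*Proof.* Based closed paths of length $n$ are the bi-infinite paths of period $n$. By Lemma 2(b) and path lifting, they correspond to the double cosets $\Gamma xK$ with $\Gamma xt^nK=\Gamma xK$.

This condition says that $x^{-1}\gamma x=t^nk$ for some $\gamma\in\Gamma$ and $k\in K$. The coset $xK$ determines $\gamma$, because $\Gamma$ acts freely on $G/K$. Translating $xK$ by $\Gamma$ conjugates $\gamma$. So each class $[\gamma]\in\mathcal E$ with $\ell(\gamma)=nd$ accounts for exactly $r_c(\gamma)$ paths, and there are no other paths.

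The product of the edge maps along such a path sends $f(x)$ to
$$\tau(t)^nf(xt^n)=\tau(t^n)f(\gamma xk^{-1})=\bigl(\omega(\gamma)\otimes\tau(t^nk)\bigr)f(x).$$
Its trace is $\theta(\gamma)$. Summing over the closed paths gives $\operatorname{tr}B^n$. ∎

In particular, each $r_c(\gamma)$ is finite.

### 2.4 The alternating sum

**Lemma 4.** *Let $[\gamma]\in\mathcal E$. Then $\gamma$ is a positive power of a unique primitive element $\gamma_0$. We have $[\gamma_0]\in\mathcal E$ and*
$$\sum_{c\in\Sigma}(-1)^{\dim c}d_c\,r_c(\gamma)=\ell(\gamma_0)\,\chi_1(\Gamma_\gamma).\tag{2}$$

*Proof.* After conjugating $\Gamma$, we may assume $\gamma\in L^+$. Then $\Gamma_\gamma\subset L$ by Lemma 1(b).

An $n$-th root of $\gamma$ in $\Gamma$ lies in $\Gamma_\gamma$, has length $\ell(\gamma)/n$, and has a finite orbit in $Y$. So it lies in $L^+$, and $n\le\ell(\gamma)$. Hence a primitive root exists. By (N), two primitive roots commute and generate a torsion-free abelian group of rank one, which is cyclic. Each of them generates this group and has positive length, so they are equal.

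Let $L$ act on $Y\times\mathbb Z$ by $h(y,j)=(hy,j+\ell(h))$. The simplices $(c,j)$ with $c\in\Sigma$ and $0\le j<d_c$ represent the orbits. The stabilizer of $(c,j)$ is $L_c\cap\ker\ell$. By Lemma 1(b), every $x$ occurring in the definition of $r_c(\gamma)$ lies in $L$. The condition on $x$ then says that $x(c,j)$ lies in $Y^\gamma\times\mathbb Z$. So the left side of (2) is the Euler characteristic of the finite complex
$$\Gamma_\gamma\backslash(Y^\gamma\times\mathbb Z).$$

Put $\Lambda=\Gamma_\gamma\cap\ker\ell$, and write $\ell(\Gamma_\gamma)=m\mathbb Z$ with $m>0$. The complex consists of $m$ copies of $Q=\Lambda\backslash Y^\gamma$. The group $\Lambda$ acts freely on the contractible complex $Y^\gamma$, since its stabilizers are discrete, compact and torsion-free. So the left side of (2) equals $m\chi(\Lambda)$. This depends only on the subgroup $\Gamma_\gamma=\Gamma_{\gamma_0}$ of $L$, so we may now assume $\gamma=\gamma_0$.

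The group $\Delta=\Gamma_\gamma/(\Lambda\times\langle\gamma\rangle)$ has order $\ell(\gamma)/m$ and acts on $Q$. The stabilizer in $\Gamma_\gamma$ of a point of $Y^\gamma$ embeds in $\mathbb Z$ under $\ell$. It contains the primitive element $\gamma$, so it equals $\langle\gamma\rangle$. Hence $\Delta$ acts freely, and
$$m\chi(\Lambda)=m\chi(Q)=\ell(\gamma)\,\chi(\Delta\backslash Q).$$
By transfer and the Künneth formula,
$$H^*(\Gamma_\gamma)=H^*(\Lambda\times\langle\gamma\rangle)^\Delta=H^*(\Delta\backslash Q)\otimes H^*(\mathbb Z).$$
So (1) gives $\chi_1(\Gamma_\gamma)=\chi(\Delta\backslash Q)$, which proves (2). ∎

### 2.5 Conclusion

A finite graph has at most exponentially many paths of length $n$, and the products of its edge maps grow at most exponentially. By (2), each class with $\chi_1(\Gamma_\gamma)\ne0$ arises from a closed path in one of our graphs. So Lemma 3 and its proof give a constant $C$ with two properties: $\sum_{\ell(\gamma)=n}|\chi_1(\Gamma_\gamma)|\le C^n$, and for these classes the eigenvalues of $\omega(\gamma)\otimes\tau(h_\gamma)$ have modulus at most $C^{\ell(\gamma)}$.

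The product $Z(T)$ and the series below therefore converge absolutely for small $|T|$. Expanding the logarithm and applying Lemmas 4 and 3 gives
$$\begin{aligned}
-\log Z(T)&=\sum_{[\gamma]\in\mathcal E}\frac{\ell(\gamma_0)\chi_1(\Gamma_\gamma)}{\ell(\gamma)}\,\theta(\gamma)\,T^{\ell(\gamma)}\\
&=\sum_{c\in\Sigma}(-1)^{\dim c}\sum_{n\ge1}\frac{T^{nd_c}}{n}\operatorname{tr}B_c^n\\
&=-\sum_{c\in\Sigma}(-1)^{\dim c}\log\det(1-T^{d_c}B_c).
\end{aligned}$$
This proves Theorem A. ∎

## 3. Proof of Theorem B

A group written as a subscript on a module denotes coinvariants. For a compact group $J$, we write $e_J$ for averaging over $J$.

### 3.1 The spectrum of $B_c$

Keep the notation of §§2.2–2.3. Define $\mathcal V'$ like $\mathcal V$, using the duals $\omega^*$ and $\tau^*$.

**Lemma 5.** *The space $\mathcal V'_{KN}$ is finite-dimensional, and*
$$\det(1-Tt^{-1}\mid\mathcal V'_{KN})=\det\bigl(1-T\delta(t)^{-1}B\bigr).$$

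*Proof.* Put $U_\pm=\bigcap_{\pm i\ge0}t^iUt^{-i}$. For $u\in U$, join the rays $(ut^iU)_{i\le0}$ and $(t^iU)_{i\ge0}$ and apply Lemma 2(b). This gives $U=U_+U_-$.

By Lemma 1(a), $U_+\subset U\cap P\subset KN$, and the groups $t^nU_+t^{-n}$ increase to $KN$ as $n\to+\infty$. In particular, $U_+$ has positive measure in $KN$. The groups $t^nU_-t^{-n}$ decrease to $K$. Since $G$ is unimodular,
$$D=[U:U\cap t^{-1}Ut]=[U_+:t^{-1}U_+t]=\delta(t).$$
Integration over $\Gamma\backslash G$ puts $\mathcal V^U$ and $(\mathcal V')^U$ in duality. The transpose of $\delta(t)^{-1}B=e_Ut$ is $B'=e_Ut^{-1}$.

Suppose $v\in\mathcal V'$ is fixed by $t^nU_-t^{-n}$, where $n\ge0$. By Lemma 2(a), $t^{-n}v$ is fixed by $U_-$. Since $U=U_+U_-$, it follows that
$$e_Ut^{-n}v=e_{U_+}t^{-n}v.\tag{3}$$
For $v\in(\mathcal V')^U$, induction using $t^{-1}U_+t\subset U_+$ now gives
$$(B')^nv=e_{U_+}t^{-n}v=t^{-n}e_{t^nU_+t^{-n}}v.$$
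So the projection $\mathrm{pr}:(\mathcal V')^U\to\mathcal V'_{KN}$ carries $B'$ to $t^{-1}$, and its kernel is $\bigcup_n\ker (B')^n$.

It remains to show that $\mathrm{pr}$ is onto. Every class $[v]$ has a $K$-fixed representative $v$. For large $n$, (3) applies to $v$ and shows that $t^{-n}[v]$ lies in the image. The image is finite-dimensional and stable under $t^{-1}$, hence under $t$. So it contains $[v]$. ∎

### 3.2 A finite complex

For a smooth $L$-module $E$, put $I(E)=\omega^*\otimes i_P^G(\tau^*\otimes E)$. This is an exact functor to $\Gamma$-modules.

Let $\mathcal S=C_c^\infty(G,W^*)$, with the commuting actions
$$(\gamma f)(x)=\omega^*(\gamma)f(\gamma^{-1}x),\qquad (yf)(x)=\tau^*(y)f(xy)\qquad(\gamma\in\Gamma,\ y\in P).$$
Integration over $P$ against right Haar measure gives a natural isomorphism
$$(\mathcal S\otimes\delta^{-1/2}E)_P\cong I(E).$$
Indeed, a continuous section of $G\to G/P$ reduces this to the fact that integration identifies $C_c^\infty(P)_P$ with $\mathbb C$.

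Since $Y$ is contractible, its chain complex gives a finite resolution $I(C_*(Y)\otimes R)$ of $I(R)$. The term in degree $p$ is the sum, over the $p$-simplices $c\in\Sigma$, of
$$I(\mathbb C[L/L_c]\otimes R)=(\mathcal S\otimes\delta^{-1/2}R)_{L_cN}=\mathcal S_{KN}\otimes_{\mathbb C[z^{\pm d}]}R.$$
Here $z^d$ acts on $\mathcal S_{KN}$ as $\delta(t)^{1/2}t^{-1}$.

The module $\mathcal S$ is free over $\mathbb C\Gamma$, because $\Gamma$ has a compact open fundamental domain in $G$. Since $KN$ is an increasing union of compact groups, $\mathcal S_{KN}$ is a direct limit of direct summands of $\mathcal S$. It is therefore flat over $\mathbb C\Gamma$. Hence the $\Gamma$-coinvariants of the resolution compute the $R$-modules
$$\mathcal H_p=H_p(\Gamma,I(R)).$$

Summation over $\Gamma$ identifies $\mathcal S_\Gamma$ with $\mathcal V'$. So $c$ contributes the finite-dimensional space $\mathcal V'_{KN}\otimes_{\mathbb C[z^{\pm d}]}R$. By Lemma 5, the determinant of $1-q^{-s}z$ on this space is $\det(1-q^{-(s+\rho)d}B)$. An alternating product of characteristic polynomials is unchanged on passing to homology. So Theorem A gives
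$$Z(q^{-s-\rho})=\prod_p\det(1-q^{-s}z\mid\mathcal H_p)^{(-1)^p}.\tag{4}$$

Now apply $H_*(\Gamma,I(-))$ to
$$0\to R\xrightarrow{(z-q^{s_0})^k}R\to R_{s_0,k}\to0.$$
The dual of $H_p(\Gamma,I(R_{s_0,k}))$ is $H^p(\Gamma,\pi_{s_0,k}^{\max}\otimes\omega)$. The long exact sequence shows that its dimension is $\beta_p+\beta_{p-1}$, where
$$\beta_p=\dim\ker\bigl((z-q^{s_0})^k\mid\mathcal H_p\bigr).$$
By (1), $\chi=0$ and $\chi_1=\sum(-1)^p\beta_p$. By (4), this sum is the order at $s_0$ as soon as $k$ bounds the sizes of the Jordan blocks of $z$ at $q^{s_0}$. The next lemma therefore completes the proof.

### 3.3 Jordan blocks

**Lemma 6.** *Suppose $\omega$ is unitary and $A$ acts in $\tau$ by a unitary character. Then the Jordan blocks of $z$ on $\mathcal H_p$ at $q^{s_0}$ have size at most $2$. They have size $1$ if $\operatorname{Re}s_0\ne0$.*

Let $P_0\subset P$ be a minimal parabolic subgroup with Levi factor $L_0\subset L$. Let $\mathfrak a^*$ be the space of continuous homomorphisms $L_0\to\mathbb R$. We use the following case of Bernstein's theorem [BD, 2.13].

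> Let $\kappa$ be an irreducible smooth representation of $L_0$. Let $\mathcal O$ be the affine variety of isomorphism classes of the twists $\kappa e^\lambda$, $\lambda\in\mathfrak a^*_{\mathbb C}$, and let $\mathcal W$ be its stabilizer in the Weyl group. For each $\mathcal W$-invariant regular function $\varphi$ on $\mathcal O$, there is an endomorphism $\zeta$ of the identity functor on smooth $G$-modules that acts on $i_{P_0}^G\kappa'$ as $\varphi(\kappa')$ for all $\kappa'\in\mathcal O$.

*Proof of Lemma 6.* **Step 1: $\zeta$ acts diagonalizably on $\mathcal H_p$.** Resolve $i_P^G(\tau^*\otimes R)$ by direct sums of the left regular module $C_c^\infty(G)$, which is free over $\mathbb C\Gamma$. This exhibits $\mathcal H_p$, compatibly with $\zeta$, as a subquotient of a direct sum of copies of $C^\infty(\Gamma\backslash G,\omega^*)$.

Under right translation this last space is admissible and unitary, so it is a direct sum of irreducibles. By naturality, $\zeta$ commutes with right translations. On functions fixed on the right by a compact open subgroup $J$, it is right convolution with $\zeta(e_J)$. So it preserves each irreducible summand, and acts there as a scalar by Schur's lemma. Diagonalizability passes to subquotients.

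**Step 2: $\zeta$ acts as a Laurent polynomial in $z$.** The open normal subgroup $\ker\tau$ of $L$ contains the root groups of $L$, so it is transitive on the chambers of the building. Hence $A\ker\tau$ has finite index in $L$. Thus $\tau$ is semisimple, and we may assume it is irreducible.

By Frobenius reciprocity, $\tau^*$ embeds in $i_{P_0\cap L}^L\kappa$ for some finite-dimensional irreducible $\kappa$, in which $a$ acts by a scalar of modulus $1$. So for each $z\in\mathbb C^\times$, $\zeta$ acts on $i_P^G(\tau^*z^\ell)$ as $\varphi(\kappa z^\ell)$. It therefore acts on $I(R)$, and on $\mathcal H_p$, as the Laurent polynomial $\varphi(\kappa z^\ell)$.

Suppose this polynomial vanishes to exact order $k\ge1$ at $q^{s_0}$. On the generalized $q^{s_0}$-eigenspace of $z$, it is then nilpotent. By Step 1 it is also diagonalizable, hence zero. So $(z-q^{s_0})^k$ kills that eigenspace.

**Step 3: choosing $\varphi$.** Put $\kappa_0=\kappa q^{s_0\ell}$, with stabilizer $\mathcal W_0\subset\mathcal W$. Use $\lambda\mapsto\kappa_0e^\lambda$ as a local coordinate on $\mathcal O$. Every $\mathcal W_0$-invariant polynomial in $\lambda$ has the same 2-jet at $\kappa_0$ as some $\mathcal W$-invariant $\varphi$. To see this, choose a regular function with that jet at $\kappa_0$ and zero 2-jet at the other points of $\mathcal W\kappa_0$. Then sum over $\mathcal W$ and divide by $|\mathcal W_0|$.

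Fix a Weyl-invariant inner product on $\mathfrak a^*$ and extend it bilinearly. The polynomial $\langle\lambda,\lambda\rangle$ vanishes to exact order $2$ along the line $\mathbb C\ell$. This gives $k=2$.

The vector $\nu=\log|\det\kappa_0|\in\mathfrak a^*$ is fixed by $\mathcal W_0$. Its average over the Weyl group of $L$ is $(\nu(a)/\ell(a))\,\ell$, because that group fixes $a$ and has fixed space $\mathbb R\ell$. If $\operatorname{Re}s_0\ne0$, then $\nu(a)\ne0$, and so $\langle\nu,\ell\rangle\ne0$. The polynomial $\langle\nu,\lambda\rangle$ then gives $k=1$. ∎

## 4. Comparison with the printed statements

These remarks are not used in the proofs. They show that the differences from [D1] lose nothing that is true. Below, $\Gamma_1$ and $\Gamma_2$ are torsion-free cocompact lattices in $\mathrm{PGL}_2(F)$, and $Z_1$ is the untwisted zeta function of $\Gamma_1$. It is a polynomial that vanishes at $1/q$. In a product group, we take $P$ to be a Borel subgroup of the first factor times the whole second factor.

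**Neatness.** In [D1] neatness is defined by excluding nontrivial roots of unity as eigenvalues, and the torus property is stated as a consequence. This is correct in characteristic $0$. In positive characteristic the eigenvalue condition alone does not imply rationality.

Let $F=\mathbb F_2((\varpi))$, let $\mathbb D$ be its quaternion division algebra, and choose $\epsilon\in\mathbb D$ with $\epsilon^2=\varpi$. The lattice $\Gamma_1\times\{1,\epsilon\}$ in $\mathrm{PGL}_2(F)\times\mathbb D^\times/F^\times$ satisfies the eigenvalue condition, because the image of $\epsilon$ is unipotent. Its primitive elements are $(\gamma_0,1)$ and $(\gamma_0^{2^j},\epsilon)$, with $\gamma_0$ primitive and $j\ge0$. Its zeta function $Z_1(T)\prod_{j\ge0}Z_1(T^{2^j})$ has infinitely many zeros.

**The sign.** The divisor formula in [D1] has an extra factor $(-1)^{\operatorname{rank}G+1}$. For $\Gamma_1\times\Gamma_2$ one has $Z=Z_1^{\chi(\Gamma_2)}$. The Künneth formula multiplies $\chi_1$ by the same nonzero number $\chi(\Gamma_2)$. So the sign cannot change between ranks one and two. Also, our $\pi_{s,1}$ is Deitmar's $\pi_{\sigma,\eta,-s}$; both signs of $s$ occur in his statement.

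**The exceptional set.** In [D1] the self-extension is used only at $s_0=0$. Let $q$ be odd, and let $\Gamma\subset\mathrm{PGL}_2(F)$ be a free group whose Cayley graph is the Bruhat–Tits tree. Let $\omega$ send each generator to $e^{i\vartheta}$, where $(q+1)\cos\vartheta=2\sqrt q$. For $\tau=1$, Ihara's formula gives
$$Z(T)=(1-T^2)^{(q-1)/2}(1-\sqrt q\,T)^2,$$
so the order at $s=0$ is $2$. For $k=1$, however, $\chi_1=\dim H^0\le1$. This holds because $\pi_{0,1}$ is irreducible and spherical, and the quotient graph has one vertex. Taking $\tau=q^{iy\ell}$ moves this example to any point $s_0=iy$ of the imaginary axis.
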